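\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{The Decomposition Theorem and the\\ Hodge theory of a branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Decomposition, Semisimplicity and Relative Hard Lefschetz
Theorems for maps of complex algebraic varieties. The perverse direct images
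are split by an orthogonal decomposition in the cohomology of a branched cover
of the source. The argument needs neither the simultaneous induction of
de Cataldo and Migliorini nor the integral transform used in Wen's recent proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a map $f:X\to Y$ of complex projective varieties, with $X$ nonsingular
of dimension $n$, and an ample line bundle $\eta$ on $X$.

When $f$ is a smooth family, Deligne \cite{D1,D2} showed that $Rf_*\Q_X$ is the
direct sum of its shifted cohomology sheaves, and that these are semisimple
local systems. The first fact is proved by looking at a fiber. An isomorphism
of local systems can be recognized on stalks, and the stalks of $R^if_*\Q_X$
obey the Hard Lefschetz Theorem.

Beilinson, Bernstein, Deligne and Gabber \cite{BBD} extended both facts to every
$f$, with the perverse sheaves $P^i=\pH^i(Rf_*\Q_X[n])$ in the role of the local
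systems. Here stalks are of less use: they are not exact on perverse sheaves,
and the fibers are singular.

There is a substitute. The square roots of $\dim Y+1$ general quadratic forms
on $Y$ define a nonsingular branched cover $X'\to X$, whose group has a sign
character $\e$. They also define an exact and faithful functor $T$ from perverse
sheaves, constructible for a given stratification, to vector spaces. It satisfies
\begin{equation}\label{intro}
T(P^i)=H^{n+i}(X',\Q)^{\e}.
\end{equation}
The Hard Lefschetz Theorem on $X'$ then gives the relative one for $f$. A functor
of this kind, and this deduction, are due to Wen \cite{Wen}.

\medskip
The point of this paper is that \emph{exactness and faithfulness also suffice
for semisimplicity}. Such a functor cannot lift a splitting of vector spaces,
but it can verify a splitting proposed on $Y$, and there is a natural proposal.
Let $Z\subseteq Y$ be a closed subset whose preimage is a divisor with simple
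normal crossings. Let $A\subseteq\bigoplus P^i$ be the image of the Gysin maps
of its components, and let $B$ be the kernel of the restriction to the divisor.
Then $T(A)$ and $T(B)$ are each other's orthogonal in (\ref{intro}), and the
Hodge--Riemann relations show that they are complementary. If $f$ is smooth
outside $Z$, then $B$ is semisimple by the smooth case, and $A$ is semisimple
by induction on $n$.

A second short argument, the contraction of the zero section of a vector bundle,
gives the Relative Hard Lefschetz Theorem for singular $X$.

\medskip
Let us compare this with earlier work. The proof in \cite{BBD} uses weights over
finite fields, and Saito's \cite{Sa} uses Hodge modules. De Cataldo and
Migliorini \cite{dCM} use classical and mixed Hodge theory; see also \cite{Wi}.
They prove the theorem together with Hodge-theoretic statements on the perverse
filtration, by a double induction which involves the defect of semismallness,
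a limit of ample classes and an analysis along each stratum. We take from them
the principle that splittings come from the nondegeneracy of a polarization on
Hodge substructures. Their further statements on Hodge structures and
polarizations are neither used nor reproved here.

The simplest proof known to us, and the closest to ours, is Wen's. It lets a
cyclic cover vary, so that the functor takes values in local systems, and shows
that this functor is \emph{full} and preserves simple objects. This requires
an inversion formula and $t$-exactness for an incidence transform of homogeneous
complexes on affine cones \cite[\S2]{Wen}. It also requires a full support
theorem, proved with characteristic classes \cite[\S3]{Wen}. The general Relative
Hard Lefschetz Theorem is then obtained by the universal hyperplane argument of
\cite[5.4.11--15]{BBD}. None of these occurs below. Our covers never vary in
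a family, and faithfulness follows from one additivity relation for Euler
characteristics.

In exchange we invoke two classical facts which Wen does not: the Hodge--Riemann
relations and Theorem \ref{deligne}.b. They belong to the theory from which
Deligne derives the semisimplicity theorem for smooth families in \cite{D2},
and both proofs use that theorem. Wen's method gives other results as well,
notably over finite fields, where our positivity argument is not available.

The mechanism of Proposition \ref{test}.a is familiar from vanishing theorems for
twisted coefficients \cite{EV,GL}. The link between the Hard Lefschetz Theorem
and cones, which is the case $i=1$ of Proposition \ref{cone}, is also well known;
cf.\ \cite{dCM2}.

We assume the formalism of perverse sheaves and resolution of singularities.
The other inputs are stated in \S\ref{prelim}.

\section{Statements}

Varieties are complex and separated, and may be reducible. Coefficients are
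rational and all functors are derived. A line bundle and its first Chern class
are denoted by the same letter.

\subsection{The projective case}

The following is Theorem 2.1.1 of \cite{dCM}.

\begin{tm}\label{main}
Let $f:X\to Y$ be a map of projective varieties, with $X$ nonsingular of pure
dimension $n$. Let $\eta$ be ample on $X$, and set $K=f_*\Q_X[n]$.

\smallskip\noindent
(a) {\bf (Relative Hard Lefschetz)} The map $\eta^i:\pH^{-i}(K)\to\pH^i(K)$ is an
isomorphism for all $i\geq0$.

\smallskip\noindent
(b) {\bf (Decomposition)} $K\simeq\bigoplus_i\pH^i(K)[-i]$.

\smallskip\noindent
(c) {\bf (Semisimplicity)} Each $\pH^i(K)$ is semisimple. If $K$ is constructible
for a stratification $Y=\coprod S_l$, with $S_l$ of pure dimension $l$, then the
local systems $L_{i,l}=\mathcal H^{-l}(\pH^i(K))|_{S_l}$ are semisimple, and
canonically
\[
\pH^i(K)\simeq\bigoplus_l IC_{\overline{S_l}}(L_{i,l}).
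\]
\end{tm}

The primitive decomposition of the $\pH^i(K)$ is a formal consequence of (a).

\subsection{The algebraic case}

\begin{defi}
A complex on a variety $X$ is \emph{geometric} if it is a direct summand of a
finite sum of complexes $h_*\Q_W[m]$, with $W$ nonsingular and $h:W\to X$ proper.
\end{defi}

Geometric complexes are stable under proper direct images and, by base change,
under smooth inverse images.

\begin{tm}\label{general}
Let $f:X\to Y$ be a proper map of varieties. Let $M$ be $IC_X$, or any geometric
perverse sheaf on $X$. Then (b) and (c) hold for $K=f_*M$, and (a) holds for every
$f$-ample line bundle $\eta$.
\end{tm}

This contains Theorem 2.3.3 of \cite{dCM}. When $Y$ is a point, it gives the Hard
Lefschetz Theorem for intersection cohomology.

\subsection{Example: contraction of curves on a surface}

Let $f$ be a birational map of surfaces which contracts a curve $E=\bigcup E_a$
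to a point. The theorem then amounts to the nondegeneracy of the matrix
$(E_a\cdot E_b)$. The classes $[E_a]$ are not primitive, since $\eta\cdot E_a>0$.

The cover $X'\to X$, with group $G$, is trivial over $E$, so that $X'$ contains
disjoint copies $gE$ of $E$, for $g\in G$. The alternating sums
$\sum_g\e(g)[gE_a]$ have intersection matrix $|G|\,(E_a\cdot E_b)$. They
\emph{are} primitive for the ample pull-back of $\eta$, because $\sum_g\e(g)=0$.
So the classical Hodge--Riemann relations apply to them directly. This is why
no limit of ample classes is needed.

\subsection{The structure of the proof}

\begin{itemize}
\item {\bf Step 1.} We construct $T$ and show that it is exact and detects
isomorphisms (\S\ref{cover}, \S\ref{exact}).
\item {\bf Step 2.} The Hard Lefschetz Theorem on $X'$ gives (a) and (b) of
Theorem \ref{main} (\S\ref{ab}).
\item {\bf Step 3.} The Hodge--Riemann relations on $X'$ give the splitting
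$A\oplus B$ (\S\ref{splitting}). Part (c) follows by induction on $n$
(\S\ref{ss}).
\item {\bf Step 4.} We deduce Theorem \ref{general} (\S\ref{alg}).
\end{itemize}

\section{Notation and preliminary results}\label{prelim}

\subsection{Hodge theory}

\begin{tm}\label{hodge}
Let $W$ be nonsingular and projective of pure dimension $n$, let $\eta$ be ample,
and let $i\geq 0$.

\smallskip\noindent
(a) {\bf (Hard Lefschetz)} $\eta^i:H^{n-i}(W)\to H^{n+i}(W)$ is an isomorphism.

\smallskip\noindent
(b) {\bf (Hodge--Riemann)} Up to sign, the form $\int_W\eta^iuv$ polarizes
$\mathrm{Prim}^{n-i}=\Ker\eta^{i+1}\subseteq H^{n-i}(W)$. In particular, it is
nondegenerate on every Hodge substructure of $\mathrm{Prim}^{n-i}$.
\end{tm}

\begin{tm}[Deligne]\label{deligne}
(a) If $f:W\to V$ is a smooth projective map of nonsingular varieties, then the
local systems $R^if_*\Q_W$ are semisimple.

\smallskip\noindent
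(b) Let $E=\bigcup E_a$ be a simple normal crossing divisor in a nonsingular
projective variety $W$. A class in $H^*(W)$ which restricts to zero on every
$E_a$ restricts to zero on $E$.
\end{tm}

Part (a) is \cite[4.2.6]{D2}. Part (b) is a case of \cite[8.2.7]{D3}; it also
follows by Poincar\'e duality from \cite[3.2.13]{D2}.

\subsection{Perverse sheaves}

We write $D(Y)$ for the bounded constructible derived category. A stratification
is a finite algebraic Whitney stratification. Any finite set of complexes is
constructible for some stratification $\YY$. Being $\YY$-constructible is
preserved by perverse truncation, and by kernels and cokernels of maps of perverse
sheaves. Perverse sheaves have finite length. We use the following standard facts.

\medskip\noindent
{\bf (P1)} \emph{Artin vanishing} \cite[4.1]{BBD}. If $P$ is perverse on an affine
variety $U$, then $\HH^i(U,P)=0$ for $i>0$ and $\HH^i_c(U,P)=0$ for $i<0$.

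\medskip\noindent
{\bf (P2)} \emph{Deligne's criterion} \cite{D1,D4}. If a map $\eta:K\to K[2]$ in
$D(Y)$ induces isomorphisms $\eta^i:\pH^{-i}(K)\simeq\pH^i(K)$ for all $i\geq0$,
then $K\simeq\bigoplus\pH^i(K)[-i]$. We always normalize such a splitting so that
it induces the identity on perverse cohomology.

\medskip\noindent
{\bf (P3)} \emph{Supports} \cite[1.4]{BBD}. Let $\alpha:Z\to Y$ be a closed
embedding, with open complement $\beta:V\to Y$. The largest subobject and the
largest quotient of a perverse sheaf $P$ which are supported on $Z$ are,
respectively,
\[
P_Z=\alpha_*\pH^0(\alpha^!P),\qquad P^Z=\alpha_*\pH^0(\alpha^*P).
\]
Verdier duality exchanges these two functors. Both vanish on $P$ if and only if
$P\simeq\beta_{!*}\beta^*P$. The functor $\beta_{!*}$ preserves semisimplicity.

\medskip\noindent
{\bf (P4)} A complex is \emph{semisimple} if it is a finite sum of shifted simple
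perverse sheaves. This property passes to Zariski open subsets. It also passes
from $K$ to a direct summand $K'$, since the composite
\[
K'\to K\simeq\bigoplus\pH^i(K)[-i]\to\bigoplus\pH^i(K')[-i]
\]
is the identity on perverse cohomology.

\medskip\noindent
{\bf (P5)} If $\mu:\widetilde W\to W$ is a proper birational map of nonsingular
varieties, then $\Q_W$ is a direct summand of $\mu_*\Q_{\widetilde W}$. Indeed,
the pull-back followed by the trace is the identity.

\begin{rmk}\label{canonical}
The second sentence of Theorem \ref{main}.c follows from the first. A simple
summand of $\pH^i(K)$ is constructible, so it is the intersection complex of a
simple local system on a component of some $S_l$. Group the summands according
to $l$. There are no nonzero maps between different groups, so this decomposition
is canonical. By the support conditions for intersection complexes, only the
$l$-th group contributes to $\mathcal H^{-l}$ along $S_l$. This identifies its
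local system with $L_{i,l}$.
\end{rmk}

\section{Preparatory results}

\subsection{A nondegeneracy criterion}

\begin{lm}\label{nondeg}
Let $W$ and $\eta$ be as in Theorem \ref{hodge}. Let $J\subseteq H^*(W)$ be a
graded Hodge substructure such that $\eta J\subseteq J$ and
$\eta^iJ^{n-i}=J^{n+i}$ for all $i\geq0$. Then the Poincar\'e pairing is
nondegenerate on $J$.
\end{lm}

\begin{proof}
The hypotheses give $J$ its own Lefschetz decomposition
\[
J^{n-i}=\bigoplus_{m\geq0}\eta^m\,(J\cap\mathrm{Prim}^{n-i-2m}).
\]
The summands are orthogonal for $\int_W\eta^iuv$, and this form is nondegenerate
on each of them by Theorem \ref{hodge}.b. So $J^{n-i}$ and
$J^{n+i}=\eta^iJ^{n-i}$ are in perfect duality.
\end{proof}

\subsection{The branched cover}\label{cover}

Let $Y\subseteq\PP^N$ be a projective variety. Let $q_0,\dots,q_k$, with $k\geq0$,
be quadratic forms, and let $Q_0,\dots,Q_k\subseteq\PP^N$ be their zero loci.

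Let $h:W\to Y$ be a map with $W$ nonsingular. We call the quadrics
\emph{transversal} to $h$ if, at every $w\in W$, the local equations of those
$Q_s$ which contain $h(w)$ pull back to functions with linearly independent
differentials. Choosing the $q_s$ one after the other and using Bertini's Theorem,
we can make them transversal to any finite set of such maps. We call them
transversal to a stratification if they are transversal to the inclusion of each
stratum.

Consider the finite map
\[
\pi:Y'=\{(x:t)\in\PP^{N+k+1}\mid x\in Y,\ t_s^2=q_s(x)\text{ for }0\le s\le k\}
\longrightarrow Y.
\]
The group $G=\{\pm1\}^{k+1}$ changes the signs of the $t_s$, and acts transitively
on the fibers. Let $\e:G\to\{\pm1\}$ be the product of the signs. A superscript
$\e$ denotes the direct summand on which $G$ acts by $\e$.

Set $\LL=(\pi_*\Q_{Y'})^\e$, and let $j:U=Y\setminus\bigcup Q_s\to Y$ be the
inclusion. The variety $U$ is affine, and $\LL|_U$ is a local system of rank one.
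The stalks of $\LL$ on $Q_s$ vanish, because the $s$-th sign change acts trivially
on the fibers there. For $C\in D(Y)$ define
\begin{equation}\label{defT}
T^i(C)=\HH^i(Y',\pi^*C)^\e=\HH^i(Y,C\otimes\LL)=\HH^i_c(U,C\otimes\LL).
\end{equation}

Let $f:X\to Y$ be as in Theorem \ref{main}, and let $\rho:X'=X\times_YY'\to X$ be
the induced cover. Proper base change gives an isomorphism
\begin{equation}\label{bc}
T^i(f_*F)=\HH^i(X',\rho^*F)^\e,\qquad\text{natural in }F\in D(X).
\end{equation}
Suppose that the quadrics are transversal to $f$. Then $X'$ is locally obtained
from $X$ by taking square roots of some coordinates and of some units. So $X'$ is
nonsingular of pure dimension $n$. Since $\rho$ is finite, $X'$ is projective and
$\rho^*\eta$ is ample. The class $\rho^*\eta$ is $G$-invariant.

\subsection{Exactness and faithfulness}\label{exact}

\begin{pr}\label{test}
Let $q_0,\dots,q_k$ be transversal to a stratification $\YY$ of $Y$, and let $C$
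be a $\YY$-constructible perverse sheaf.

\smallskip\noindent
(a) $T^i(C)=0$ for $i\neq0$.

\smallskip\noindent
(b) If $C\neq0$ and $\dim\supp C\leq k$, then $T^0(C)\neq0$.
\end{pr}

\begin{proof}
(a) Let $y\in Y$ lie on exactly $r\geq1$ of the quadrics. Near $y$, their local
equations define a map $z$ to $\C^r$ which is a submersion on every stratum. Apply
Thom's first isotopy lemma \cite[I.1.5]{GM} in a small ball. It identifies a
neighborhood of $y$ in $Y$ with a product $Y_0\times\Delta^r$, where $\Delta$ is a
disk, $z$ is the second projection, and the strata are pulled back from $Y_0$.

On this neighborhood $C$ is pulled back from $Y_0$. On
$Y_0\times(\Delta^*)^r$, the sheaf $\LL$ is pulled back from the rank one local
system on $(\Delta^*)^r$ with monodromy $-1$ in each variable. That local system
has no cohomology. By the K\"unneth formula, the stalk of $j_*j^*(C\otimes\LL)$ at
$y$ is zero.

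Hence $j_!j^*(C\otimes\LL)\simeq j_*j^*(C\otimes\LL)$, and
\[
T^i(C)=\HH^i_c(U,C\otimes\LL)=\HH^i(U,C\otimes\LL).
\]
Since $j^*(C\otimes\LL)$ is perverse, (P1) gives the assertion.

\smallskip
(b) The compactly supported Euler characteristic of a constructible complex
depends only on the Euler characteristics of its stalks. So (a) gives
\[
e_k(C):=\chi_c\bigl(Y\setminus(Q_0\cup\dots\cup Q_k),\,C\bigr)=\dim T^0(C)\geq0,
\]
whatever the dimension of the support. We prove that $e_k(C)>0$ under the
hypotheses of (b), by induction on $k$.

If $\supp C$ is finite, then the quadrics miss it, and $e_k(C)>0$. This includes
the case $k=0$.

Let now $1\leq d=\dim\supp C\leq k$, and set $C_1=C|_{Y\cap Q_k}[-1]$. By
transversality, $C_1$ is perverse and constructible for the induced
stratification, to which $q_0,\dots,q_{k-1}$ are transversal. Let $S$ be a
connected $d$-dimensional stratum on which $C$ is nonzero. The quadric $Q_k$ meets
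$\overline S$ in dimension at least $d-1$, and meets $\overline S\setminus S$ in
smaller dimension. So it meets $S$. Thus $C_1\neq0$ and $\dim\supp C_1=d-1$.
The additivity of $\chi_c$ gives
\[
e_k(C)=e_{k-1}(C)+e_{k-1}(C_1).
\]
The first term is nonnegative by (a) for $q_0,\dots,q_{k-1}$. The second is
positive by induction.
\end{proof}

From now on we take $k=\dim Y$ and write $T=T^0$.

\begin{cor}\label{faithful}
On $\YY$-constructible perverse sheaves the functor $T$ is exact, and a map $u$ is
an isomorphism if $T(u)$ is one. For $\YY$-constructible complexes $C$ there is a
natural isomorphism $T(\pH^i(C))\simeq T^i(C)$.
\end{cor}

\begin{proof}
Exactness follows from (a) and the long exact sequence. If $T(u)$ is an
isomorphism, then $T$ kills the kernel and the cokernel of $u$, and these vanish
by (b). Finally, (a) and the truncation triangles show that the maps
\[
T^0(C)\longleftarrow T^0({}^p\tau_{\leq0}C)\longrightarrow T^0(\pH^0(C))
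\]
are isomorphisms. Apply this to $C[i]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of the theorem, and set $P^i=\pH^i(K)$ and
$P=\bigoplus_iP^i$. The complex $K$ is self-dual, and hence so is the perverse
sheaf $P$.

\subsection{Relative Hard Lefschetz and Decomposition}\label{ab}

This step follows \cite{Wen}. Choose a stratification for which $K$ is
constructible, and quadrics transversal to it and to $f$. By (\ref{bc}) and
Corollary \ref{faithful}, the functor $T$ takes $\eta^i:P^{-i}\to P^i$ to
\[
(\rho^*\eta)^i:H^{n-i}(X')^\e\longrightarrow H^{n+i}(X')^\e.
\]
This is an isomorphism by Theorem \ref{hodge}.a. Corollary \ref{faithful} gives
(a), and (P2) gives (b). \qed

\subsection{The splitting along a closed subset}\label{splitting}

Let $\alpha:Z\to Y$ be a closed subset, with open complement $\beta:V\to Y$.
Assume that the set $E=f^{-1}(Z)$ is a simple normal crossing divisor, possibly
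empty, with components $E_a$. In $D(X)$ we have the Gysin and restriction maps
\[
\bigoplus_a\Q_{E_a}[n-2]\longrightarrow\Q_X[n]\longrightarrow\Q_E[n].
\]
The first is given by the Thom classes in
$H^2_{E_a}(X)=\mathrm{Hom}(\Q_{E_a},\Q_X[2])$. Define subobjects of $P^i$ by
\[
A^i=\im\Bigl\{\bigoplus_a\pH^i(f_*\Q_{E_a}[n-2])\to P^i\Bigr\},\qquad
B^i=\Ker\bigl\{P^i\to\pH^i(f_*\Q_E[n])\bigr\},
\]
and set $A=\bigoplus A^i$ and $B=\bigoplus B^i$. Note that $A$ is supported on $Z$.

\begin{pr}\label{split}
$P=A\oplus B$, and $B\simeq\beta_{!*}\beta^*P$.
\end{pr}

\begin{proof}
\emph{The Lefschetz property of $B$.} By base change, $K\to f_*\Q_E[n]$ is the
adjunction map $K\to\alpha_*\alpha^*K$. Under the splitting
$K\simeq\bigoplus P^i[-i]$ of \S\ref{ab}, it is the direct sum of the adjunction
maps of the summands. Therefore
\begin{equation}\label{B}
B^i=\Ker\{P^i\to(P^i)^Z\}.
\end{equation}
The right-hand side is a functor of the perverse sheaf $P^i$. So $\eta$ maps $B^i$
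to $B^{i+2}$, and the isomorphisms of (a) restrict to isomorphisms
\begin{equation}\label{BL}
\eta^i:B^{-i}\simeq B^i,\qquad i\geq0.
\end{equation}

\emph{Passage to the cover.} Choose a stratification for which $K$, $f_*\Q_E$ and
the $f_*\Q_{E_a}$ are constructible. Choose quadrics transversal to it, to $f$,
and to the restrictions of $f$ to the $E_a$ and to all their intersections. The
divisors $E'_a=\rho^*E_a$ are then nonsingular, and their union $E'$ has simple
normal crossings. The Thom class of $E_a$ pulls back to that of $E'_a$.

Set $H=T(P)=H^*(X')^\e$. By (\ref{bc}) and Corollary \ref{faithful},
\begin{align*}
T(A)&=\im\Bigl\{\gamma:\bigoplus_aH^{*-2}(E'_a)^\e\to H\Bigr\},\\
T(B)&=\Ker\{H\to H^*(E')^\e\}=\Ker\Bigl\{H\to\bigoplus_aH^*(E'_a)^\e\Bigr\},
\end{align*}
where $\gamma$ is the Gysin map. The last equality is Theorem \ref{deligne}.b.

\smallskip
\emph{Orthogonality.} The group $G$ preserves the Poincar\'e pairings of $X'$ and
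of the $E'_a$. As $\e^2=1$, they remain nondegenerate on the $\e$-parts. The
projection formula
\[
\int_{X'}\gamma(u)\,v=\sum_a\int_{E'_a}u_a\;v|_{E'_a}
\]
now shows that $T(A)$ and $T(B)$ are each other's orthogonal in $H$.

The last description of $T(B)$ shows that it is a graded Hodge substructure of
$H^*(X')$. It is stable under $\rho^*\eta$, and by (\ref{BL}) it satisfies the
hypotheses of Lemma \ref{nondeg}. So the pairing is nondegenerate on $T(B)$, and
\[
H=T(A)\oplus T(B).
\]
By Corollary \ref{faithful}, the map $A\oplus B\to P$ is an isomorphism.

\smallskip
\emph{Identification of $B$.} By (\ref{B}), $P^Z=P/B\simeq A$. Since $P$ is
self-dual, $P_Z$ has the same length as $P^Z$, and hence as $A$. On the other hand
\[
P^Z=A\oplus B^Z,\qquad P_Z=A\oplus B_Z.
\]
So $B^Z=B_Z=0$. Since $\beta^*B=\beta^*P$, we conclude by (P3).
\end{proof}

\subsection{Semisimplicity}\label{ss}

We show that $P$ is semisimple by induction on $n$, the case $n=0$ being clear.
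We may assume that $X$ is connected and that $Y=f(X)$.

Let $V\subseteq Y$ be a nonsingular dense open subset over which $f$ is smooth,
and let $Z=Y\setminus V$. By Hironaka's theorem there is a birational map
$\widetilde X\to X$ from a nonsingular projective variety, which is an isomorphism
over $f^{-1}(V)$, such that the preimage of $Z$ is a simple normal crossing divisor.
By (P5) we may replace $X$ by $\widetilde X$. Proposition \ref{split} then gives
\[
P\simeq A\oplus\beta_{!*}\beta^*P.
\]
The first summand is a quotient of a sum of perverse cohomology sheaves of the
$f_*\Q_{E_a}$. As $\dim E_a=n-1$, it is semisimple by induction. Moreover,
\[
\beta^*P=\bigoplus_m\,(R^mf_*\Q_X)|_V\,[\dim V].
\]
So the second summand is semisimple by Theorem \ref{deligne}.a and (P3). Together
with Remark \ref{canonical}, this proves (c). \qed

\section{Proof of Theorem \ref{general}}\label{alg}

\subsection{Quasi-projective targets}

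\begin{lm}\label{qp}
A geometric complex on a quasi-projective variety $Y$ is semisimple.
\end{lm}

\begin{proof}
By (P4) it is enough to treat $h_*\Q_W$, with $W$ nonsingular and connected and
$h:W\to Y$ proper. By Chow's Lemma, resolution of singularities and (P5), we may
assume that $W$ is quasi-projective.

Take projective closures of $W$ and $Y$, and resolve the closure of the graph of
$h$. This extends $h$ to a map $\overline h:\overline W\to\overline Y$ of
projective varieties, with $\overline W$ nonsingular and $W$ dense in it. Since $h$
is proper, $\overline h^{-1}(Y)=W$. So $h_*\Q_W$ is the restriction to $Y$ of
$\overline h_*\Q_{\overline W}$, which is semisimple by Theorem \ref{main}.
\end{proof}

\subsection{Relative Hard Lefschetz for geometric perverse sheaves}

\begin{pr}\label{cone}
Let $f:X\to Y$ be proper, let $\eta$ be $f$-ample, and let $M$ be a geometric
perverse sheaf on $X$. Then $\eta^i:\pH^{-i}(f_*M)\to\pH^i(f_*M)$ is an isomorphism
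for all $i\geq1$.
\end{pr}

\begin{proof}
The statement is local on $Y$, so let $Y$ be affine. A multiple of $\eta$ embeds
$X$ as a closed subvariety of some $Y\times\PP^r$. After pushing $M$ forward, we
may assume that $X=Y\times\PP^r$ and $\eta=\mathcal O(1)$.

Let $p:\mathcal E\to X$ be the vector bundle $\mathcal O(-1)^{\oplus i}$, with zero
section $\sigma$. A point of $\mathcal E$ consists of a point of $Y$, a line
$\ell\subseteq\C^{r+1}$ and $i$ vectors in $\ell$. Forgetting $\ell$ gives a proper
map
\[
b:\mathcal E\longrightarrow Y\times(\C^{r+1})^i.
\]
Let $\alpha$ be the inclusion of $Z=Y\times\{0\}$ in the target. Then
$b^{-1}(Z)=\sigma(X)$, and $b$ is a closed embedding over the complement of $Z$.

The complex $F=p^*M[i]$ is perverse and geometric. So $b_*F$ is perverse outside
$Z$, and it is semisimple by Lemma \ref{qp}. Hence $b_*F=F_0\oplus F_1$, where $F_0$
is supported on $Z$, and $F_1$ is a sum of unshifted simple perverse sheaves none
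of which is supported on $Z$. The natural map $\alpha^!F_0\to\alpha^*F_0$ is an
isomorphism, and $\pH^0(\alpha^!F_1)=\pH^0(\alpha^*F_1)=0$ by (P3). Therefore
\begin{equation}\label{form}
\pH^0(\alpha^!b_*F)\longrightarrow\pH^0(\alpha^*b_*F)
\end{equation}
is an isomorphism.

By base change, (\ref{form}) is obtained by applying $\pH^0f_*$ to the natural map
$\sigma^!F\to\sigma^*F$. The Thom isomorphism identifies this with the map
$M[-i]\to M[i]$ given by the Euler class of $\mathcal E$, which is $(-\eta)^i$.
\end{proof}

\subsection{Arbitrary targets}

\begin{pr}\label{all}
A geometric complex on any variety $Y$ is semisimple.
\end{pr}

\begin{proof}
As in Lemma \ref{qp}, it is enough to treat $K=h_*\Q_W[\dim W]$, with $h$ proper
and $W$ nonsingular, connected and quasi-projective. An ample line bundle on $W$
is $h$-ample. So $K\simeq\bigoplus\pH^i(K)[-i]$ by Proposition \ref{cone} and (P2).
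By Lemma \ref{qp}, each $\pH^i(K)$ is semisimple on every affine open subset of $Y$.

We check that a nonzero perverse sheaf $C$ with this last property is semisimple,
by noetherian induction on its support. Let $\beta:V\to Y$ be an affine open subset
meeting $\supp C$, and let $Z=Y\setminus V$. The composite $C_Z\to C\to C^Z$ is an
isomorphism, because this is a local condition which holds for semisimple objects.
By (P3),
\[
C\simeq C_Z\oplus\beta_{!*}\beta^*C.
\]
The second summand is semisimple. The first is semisimple on affine open subsets
and has smaller support, so the induction applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first show that $IC_X$ is geometric. We may assume that $X$ is irreducible.
Let $h:W\to X$ be a resolution. The complex $h_*\Q_W[\dim X]$ is semisimple by
Proposition \ref{all}, and it equals $\Q[\dim X]$ on a dense open subset. So $IC_X$
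is one of its summands.

Thus $M$ is geometric in all cases, and so is $f_*M$. Proposition \ref{all} and
Remark \ref{canonical} give (b) and (c). Proposition \ref{cone} gives (a).
\end{proof}

\begin{rmk}
Twisted coefficients, as at the end of \cite[\S2.3]{dCM}, are covered as well.
Let $S\subseteq X$ be irreducible, nonsingular and locally closed. Let $L$ be a
local system on $S$ such that $L[\dim S]$ is a summand of some $\pH^m(g_*\Q_W)$,
with $W$ nonsingular and $g:W\to S$ proper. By the theorems of Nagata and Hironaka,
$g$ extends to a proper map from a nonsingular variety to $\overline S$. The
argument just given for $IC_X$ shows that $IC_{\overline S}(L)$ is geometric.
\end{rmk}

\end{document}
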